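\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{prop}[dfn]{Proposition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\title{An elementary computation of the homotopy groups of the\\
automorphism groups of Cuntz--Toeplitz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sogabe's theorem on the homotopy groups of the
automorphism group of the Cuntz--Toeplitz algebra $E_{n+1}$, $n\geq1$.
An averaging formula and a dimension count replace the classification of
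Kirchberg algebras and the theory of extensions.
\end{abstract}

\section{Introduction}

For $n\geq1$, let $E_{n+1}$ be the Cuntz--Toeplitz algebra, that is, the
universal C*-algebra on isometries $T_1,\dots,T_{n+1}$ whose ranges are pairwise
orthogonal. It is an extension of the Cuntz algebra $\cO_{n+1}$ by the compact
operators. The purpose of this paper is to compute the homotopy groups of
$\Aut E_{n+1}$, with the point-norm topology, by elementary means.

These groups were determined by Sogabe \cite{S1}, and were then used to study
$\Aut\cO_{n+1}$ and continuous fields of Cuntz algebras \cite{IS,S2}. As in
Dadarlat's work on Kirchberg algebras \cite{D1,D2}, one compares automorphisms
with endomorphisms. Let $\End_0E_{n+1}$ be the path component of the identity
among the unital $*$-endomorphisms.

\begin{thm}[Sogabe \cite{S1}]\label{MT}
For every $n\geq1$, the inclusion $\Aut E_{n+1}\to\End_0E_{n+1}$ is a weak
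homotopy equivalence. The group $\Aut E_{n+1}$ is path connected, and
\[
\pi_1(\Aut E_{n+1})=\Z_n,\qquad \pi_{2k}(\Aut E_{n+1})=0,\qquad
\pi_{2k+1}(\Aut E_{n+1})=\Z\qquad(k\geq1).
\]
\end{thm}

The homotopy groups of $\End_0E_{n+1}$ come from a circle bundle, and for this
easy part we follow \cite{S1}. The difficulty lies in the weak homotopy
equivalence. Its proof in \cite{S1} starts from Dadarlat's theorem on
$\Aut\cO_{n+1}$, which rests on the Kirchberg--Phillips theory. It then treats
even and odd degrees separately, using the absorption theorem of
Pimsner--Popa--Voiculescu, the universal coefficient theorem, Paschke duality and
an index computation. The version with strongly self-absorbing coefficients in
\cite{S2} also goes through the theory of extensions.

We use none of these results. Instead, we show that a disc of endomorphisms can
be made into a disc of automorphisms by an arbitrarily small perturbation. Every
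element of $\End_0E_{n+1}$ has the form $T_i\mapsto uT_i$ for a unitary $u$, and
the argument has three steps.
\begin{enumerate}
\item After composing with a disc of inner automorphisms and perturbing, we may
assume that $u$ is the identity outside a fixed finite dimensional subspace of
the Fock space.
\item Among such unitaries, those which do not give automorphisms form a set of
large codimension. A disc in general position misses this set.
\item By Baire's theorem, the perturbation can be chosen to fix the boundary of
the disc if the boundary already consists of automorphisms.
\end{enumerate}
This handles all degrees at once, and no K-theory is involved beyond the
connectedness of two unitary groups.

Several ingredients have earlier sources. Step 1 needs the fact that homotopic
unital homomorphisms out of $\cO_{n+1}$ are approximately unitarily equivalent
(Proposition \ref{aue}). Results of this kind go back to R{\o}rdam \cite{R}, who
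used the Rokhlin property of the shift, and much more general ones are known
\cite{Ph,G2}. Our direct proof combines a F{\o}lner type average with three
familiar devices: shifting the summands of a discretized homotopy, Connes'
$2\times2$ matrix trick as used by Gabe \cite{G1,G2}, and Cuntz's cancellation of
properly infinite projections \cite{C2}. The criterion behind Step 2
(Lemma \ref{crit}) is essentially a special case of work of Davidson, Kribs and
Shpigel \cite[Section 4]{DKS}, and the dimension count resembles the proof that
a generic linear system is observable. Step 3 is a standard method for homotopy
negligible sets (cf.\ \cite{To}). We prove all of these statements here. We have
not seen Steps 2 and 3 applied to this problem before.

Section 2 fixes notation, proves Proposition \ref{aue}, and computes the homotopy
groups of $\End_0E_{n+1}$. Section 3 contains the perturbation argument and the
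proof of Theorem \ref{MT}.

\section{Preliminaries}

\subsection{Notation and basic facts}

Throughout, $d=n+1\geq2$, $E=E_{n+1}$ and $\cO=\cO_{n+1}$. The closed $k$-disc is
$\D^k$. For a unital C*-algebra $A$, we write $U(A)$ for its unitary group and
$U_\infty(A)=\varinjlim U(\M_m(A))$. For a word $\mu=i_1\cdots i_j$ in the
letters $1,\dots,d$ and a $d$-tuple $s$, we put $|\mu|=j$ and
$s_\mu=s_{i_1}\cdots s_{i_j}$, with $s_\emptyset=1$.

The Fock space $H$ has an orthonormal basis $\{\xi_\mu\}$ indexed by all words,
and $E$ acts faithfully on $H$ by $T_i\xi_\mu=\xi_{i\mu}$ \cite{C1}. The
projection $e=1-\sum_iT_iT_i^*$ has range $\mathbb{C}\xi_\emptyset$ and generates
the ideal $\K$ of compact operators on $H$. Hence every non-zero closed ideal of
$E$ contains $e$. We denote by $\pi\colon E\to\cO=E/\K$ the quotient map, and put
$S_i=\pi(T_i)$.

Besides elementary C*-algebra theory and topology, we use the following facts.
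\begin{itemize}
\item[(F1)] $K_0(E)\cong\Z$ with generator $[1]_0$, and $K_1(E)=K_1(\cO)=0$
(\cite[Section 3]{C2}, \cite[Theorem 4.4]{Pi}). In particular
$[e]_0=(1-d)[1]_0=-n[1]_0$.
\item[(F2)] Bott periodicity \cite{Bl}: $\pi_k(U_\infty(A))$ is $K_1(A)$ for even
$k$ and $K_0(A)$ for odd $k$. For $k=1$, the class of a projection $p$
corresponds to the loop $z\mapsto zp+1-p$.
\item[(F3)] The groups $U_m^c=U(\M_m(E))\cap(1+\M_m(\K))$ are path connected, and
the corner inclusions $U_m^c\to U^c_{m+1}$ are weak homotopy equivalences
\cite{Pa}.
\end{itemize}
Recall also that unitaries in the identity component lift along a surjection of
unital C*-algebras \cite{Bl}, so that the induced map of unitary groups is a
Serre fibration.

\subsection{Approximate intertwiners}

Let $B$ be a unital C*-algebra.

\begin{dfn}
A Cuntz family of size $m$ is a $d$-tuple $s$ in $\M_m(B)$ with
$s_i^*s_j=\delta_{ij}1$ and $\sum_is_is_i^*=1$. For Cuntz families $s$ and $t$, a
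rectangular matrix $x$ over $B$ is an $\epsilon$-intertwiner from $t$ to $s$ if
\[
\|s_ix-xt_i\|\leq\epsilon,\qquad\|s_i^*x-xt_i^*\|\leq\epsilon\qquad(1\leq i\leq d).
\]
\end{dfn}

In this case $x^*$ is an $\epsilon$-intertwiner from $s$ to $t$. The errors add
when we take sums, or products of contractions.

\begin{lem}\label{avg}
Let $s$ and $t$ be Cuntz families of sizes $1$ and $m$. For every $\epsilon>0$,
there is an $\epsilon$-intertwiner $J\in\M_{1,m}(B)$ from $t$ to $s$ with
$J^*J=1_m$.
\end{lem}

\begin{proof}
Choose an integer $r$ with $2/\sqrt r\leq\epsilon$, and consider the row
\[
c=s_1^rs_2\cdot(s_2,\ s_1s_2,\ \dots,\ s_1^{m-1}s_2)\in\M_{1,m}(B),
\qquad c^*c=1_m.
\]
None of the words $\mu1^r2$ with $|\mu|\leq r$ is a prefix of another. Indeed, if
$|\mu|<|\nu|\leq r$, the last letter of $\mu1^r2$ occupies a position where
$\nu1^r2$ has the letter $1$. Thus $(s_\mu c)^*(s_\nu c)=\delta_{\mu\nu}1_m$ for
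$|\mu|,|\nu|\leq r$, and
\[
J_j=\sum_{|\mu|=j}s_\mu\,c\,t_\mu^*\qquad(0\leq j\leq r)
\]
are isometries with orthogonal ranges. So $J=r^{-1/2}(J_0+\dots+J_{r-1})$ is an
isometry. Since $\sum_is_iJ_jt_i^*=J_{j+1}$, the element
\[
z=\sum_is_iJt_i^*-J=r^{-1/2}(J_r-J_0)
\]
has norm at most $\epsilon$. Finally, $s_iJ-Jt_i=zt_i$ and
$Jt_i^*-s_i^*J=s_i^*z$.
\end{proof}

\begin{prop}\label{aue}
Let $s$ and $t$ be Cuntz families of size $1$ that are joined by a norm
continuous path of Cuntz families. For every $\epsilon>0$, there is $w\in U(B)$
with $\|t_iw-ws_i\|\leq\epsilon$ for all $i$.
\end{prop}

\begin{proof}
First, we construct a unitary $5\epsilon$-intertwiner from $s\oplus s$ to
$t\oplus s$, for every $\epsilon>0$. Take points $s=s^{(0)},\dots,s^{(N)}=t$ on
the path with $\|s_i^{(j)}-s_i^{(j-1)}\|\leq\epsilon$, and put
$R=s^{(1)}\oplus\dots\oplus s^{(N)}$. The families $s\oplus R$ and $R\oplus t$
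differ by at most $\epsilon$ in each summand. Hence a cyclic permutation matrix
$W$ is an $\epsilon$-intertwiner from $s\oplus R$ to $t\oplus R$. Let $J$ be an
isometric $\epsilon$-intertwiner from $R$ to $s$, given by Lemma \ref{avg}. Then
\[
(1\oplus J)W(1\oplus J)^*+\bigl(0\oplus(1-JJ^*)\bigr)
\]
is a unitary in $\M_2(B)$. Its two terms intertwine $s\oplus s$ with $t\oplus s$
up to $3\epsilon$ and $2\epsilon$ respectively, as required.

Second, we cancel the extra summand. Put
$B_\infty=\ell^\infty(\mathbb{N},B)/c_0(\mathbb{N},B)$, and let $C$ be the
commutant in $\M_2(B_\infty)$ of the elements $s_i\oplus t_i$ and their adjoints.
It contains $p=1\oplus0$ and $q=0\oplus1$. A bounded sequence of
$\epsilon_j$-intertwiners with $\epsilon_j\to0$, between two fixed direct sums of
copies of $s$ and $t$, defines a matrix over $C$ between the corresponding sums
of copies of $p$ and $q$. We compute in the abelian monoid of Murray--von Neumann
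classes of projections in matrix algebras over $C$. Lemma \ref{avg} gives
isometric intertwiners from $s\oplus s$ to $s$ and from $s$ to $t$. Together with
the first step, this yields classes $a$ and $b$ with
\[
[p]=2[p]+a,\qquad[q]=[p]+b,\qquad2[p]=[q]+[p].
\]
Therefore
\[
[p]=2[p]+a=[q]+[p]+a=b+2[p]+a=b+[p]=[q].
\]
A partial isometry in $C$ from $p$ to $q$ has a single non-zero entry, which is a
unitary $w\in B_\infty$ with $t_iw=ws_i$. By polar decomposition, $w$ is
represented by a sequence of unitaries of $B$, and a sufficiently late term has
the desired property.
\end{proof}

\subsection{Two fibrations}

The next lemma is known (cf.\ \cite{Th}), and we include a short proof.

\begin{lem}\label{unitary}
The groups $U(\cO)$ and $U(E)$ are path connected, and $U(E)\to U_\infty(E)$ is a
weak homotopy equivalence.
\end{lem}

\begin{proof}
The endomorphism $\lambda(a)=\sum_iS_iaS_i^*$ of $\cO$ satisfies
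$\lambda(S_j)=FS_j$ for the self-adjoint unitary
$F=\sum_{i,j}S_iS_jS_i^*S_j^*$. A path of unitaries from $F$ to $1$ therefore
gives a homotopy from $\lambda$ to the identity. The isomorphism
$\M_d(\cO)\ni(a_{ij})\mapsto\sum_{i,j}S_ia_{ij}S_j^*\in\cO$ sends
$\Delta(u)=u\oplus\dots\oplus u$ to $\lambda(u)$, so
$\Delta\colon U(\cO)\to U(\M_d(\cO))$ is a homotopy equivalence. Let
$\iota(u)=u\oplus1_{d-1}$. The usual rotation homotopy shows that
$\Delta_*(x)=\iota_*(x^d)=\iota_*(x)^d$ on each group $\pi_k$, $k\geq0$. Hence
$\iota_*$ is surjective and has trivial kernel. Since $\M_{d^j}(\cO)\cong\cO$ for
all $j$, iteration shows that $U(\cO)\to U_\infty(\cO)$ is a weak homotopy
equivalence. In particular, $U(\cO)$ is path connected by (F1).

Now consider the fibrations $U_m^c\to U(\M_m(E))\to U(\M_m(\cO))$. The case $m=1$
and (F3) show that $U(E)$ is path connected. Compare the long exact sequence for
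$m=1$ with the direct limit of those for all $m$. The five lemma and (F3) give
the last assertion.
\end{proof}

For $u\in U(E)$, let $\rho_u$ be the endomorphism of $E$ with $\rho_u(T_i)=uT_i$.
It is injective, because $\rho_u(e)=ueu^*\neq0$. The remainder of this section
follows \cite[Section 2]{S1}.

\begin{lem}\label{bundle}
The map $u\mapsto\rho_u$ is a principal bundle $U(E)\to\End_0E$ for the right
action of the circle $\{ze+1-e\mid z\in S^1\}$. Moreover, $\Aut E\subset\End_0E$.
\end{lem}

\begin{proof}
Let $M$ be the set of unital endomorphisms $\rho$ such that $\rho(e)$ has rank
one. It is open and closed in the space of unital endomorphisms, since nearby
projections have equal rank. Every $\rho_u$ lies in $M$. Conversely, for
$\rho\in M$, the unitaries $u$ with $\rho_u=\rho$ are exactly
\[
u=v+\sum_i\rho(T_i)T_i^*,\qquad\text{where }v\in\K,\quad v^*v=e,\quad vv^*=\rho(e).
\]
They form one free orbit of the circle. If $v_0$ is a choice of $v$ for $\rho_0$,
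then $v=\rho(e)v_0/\|\rho(e)v_0\|$ is a continuous choice for $\rho$ near
$\rho_0$. So $U(E)\to M$ is a principal bundle. By Lemma \ref{unitary}, $M$ is
path connected, and hence $M=\End_0E$. If $\alpha\in\Aut E$, then
$\alpha(e)\K\alpha(e)\subset\alpha(eEe)=\mathbb{C}\alpha(e)$, so $\alpha(e)$ has
rank one.
\end{proof}

\begin{thm}\label{End}
We have $\pi_1(\End_0E)=\Z_n$, and $\pi_{2k}(\End_0E)=0$,
$\pi_{2k+1}(\End_0E)=\Z$ for $k\geq1$.
\end{thm}

\begin{proof}
By Lemma \ref{unitary}, (F1) and (F2), the group $\pi_j(U(E))$ is $\Z$ for odd
$j$ and $0$ for even $j$. The fibre $z\mapsto ze+1-e$ of the bundle in Lemma
\ref{bundle} represents $[e]_0=-n[1]_0$. The long exact sequence thus gives
$\pi_j(\End_0E)\cong\pi_j(U(E))$ for $j\geq3$, and the exact sequence
\[
0\to\pi_2(\End_0E)\to\Z\xrightarrow{-n}\Z\to\pi_1(\End_0E)\to0.\qedhere
\]
\end{proof}

\section{The main result}

We write $\Gamma=\{u\in U(E)\mid\rho_u\in\Aut E\}$. As $\rho_u$ is always
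injective, $u$ belongs to $\Gamma$ if and only if $\rho_u$ is surjective.

\subsection{Finite rank perturbations of the generators}

For $N\geq1$, let $H_N$ be the span of the vectors $\xi_\mu$ with $|\mu|<N$. Then
\[
H_{N+1}=\mathbb{C}\xi_\emptyset\oplus T_1H_N\oplus\dots\oplus T_dH_N .
\]
Let $G_N\subset U(E)$ be the unitary group of $H_{N+1}$, acting as the identity
on $H_{N+1}^\perp$.

\begin{lem}\label{crit}
For every $u\in G_N\setminus\Gamma$, there is a non-zero subspace $L\subset H_N$
with $u^*L\subset T_1L\oplus\dots\oplus T_dL$.
\end{lem}

\begin{proof}
Put $V_i=uT_i$ and $\eta=u\xi_\emptyset$, and let $H'$ be the closed span of the
vectors $V_\mu\eta$. The algebra $\rho_u(E)$ contains the rank one operators
$V_\mu\rho_u(e)V_\nu^*=\langle\,\cdot\,,V_\nu\eta\rangle V_\mu\eta$. If $H'=H$,
it contains $\K$, hence also $T_i\in V_i+\K$, contrary to $u\notin\Gamma$. So the
projection $P$ onto $(H')^\perp$ is non-zero. Since $V_i^*\eta=0$, the subspace
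$H'$ reduces every $V_i$. As $P\rho_u(e)=0$, we obtain
\[
P=\sum_iV_iPV_i^*.
\]

We claim that $PH_N\neq0$. Otherwise $H'$ contains $H_N$, and therefore contains
$\mathbb{C}\eta+\sum_iV_iH_N=uH_{N+1}=H_{N+1}$. Since $V_i\xi_\mu=\xi_{i\mu}$ for
$|\mu|\geq N$, this would force $H'=H$.

Let $\kappa>0$ be the largest eigenvalue of the compression of $P$ to $H_N$. Its
eigenspace is
\[
L=\{\xi\in H_N\mid\|P\xi\|^2=\kappa\|\xi\|^2\}.
\]
Note that $V_i^*H_N\subset T_i^*H_{N+1}= H_N$. So for $\xi\in L$ we have
\[
\kappa\|\xi\|^2=\|P\xi\|^2=\sum_i\|PV_i^*\xi\|^2
\leq\kappa\sum_i\|V_i^*\xi\|^2\leq\kappa\|\xi\|^2 .
\]
Both inequalities are equalities. The first gives $V_i^*\xi\in L$ for all $i$,
and the second gives $\xi=\sum_iV_iV_i^*\xi$. Hence
$u^*\xi=\sum_iT_i(V_i^*\xi)\in\sum_iT_iL$.
\end{proof}

\begin{lem}\label{generic}
If $k<2\dim H_N$, every continuous map $u\colon\D^k\to G_N$ is a uniform limit of
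continuous maps $\D^k\to G_N\cap\Gamma$.
\end{lem}

\begin{proof}
Put $m=\dim H_N$, so that $\dim H_{N+1}=1+dm$. For $1\leq l\leq m$, let $\Gr_l$
denote the Grassmannian of complex $l$-dimensional subspaces, and set
\[
Y_l=\{(L,v)\in\Gr_l(H_N)\times G_N\mid v^*L\subset T_1L\oplus\dots\oplus T_dL\}.
\]
The map $(L,v)\mapsto(L,v^*L)$ is a submersion onto
$\Gr_l(H_N)\times\Gr_l(H_{N+1})$. In this product, the pairs $(L,L')$ with
$L'\subset\bigoplus_iT_iL$ form a Grassmann bundle over $\Gr_l(H_N)$, of real
codimension $2l(1+dm-dl)$. Thus $Y_l$ is a smooth manifold, and its real
dimension satisfies
\begin{align*}
\dim Y_l&=\dim G_N+2l(m-l)-2l(1+dm-dl)\\
&=\dim G_N-2l\bigl(1+n(m-l)\bigr)\leq\dim G_N-2m .
\end{align*}
The last step uses $n\geq1$ and $l(1+m-l)-m=(l-1)(m-l)\geq0$.

We may assume that $u$ is smooth. Since $k+\dim Y_l<\dim G_N$, each of the smooth
maps
\[
\D^k\times Y_l\ni(x,L,v)\mapsto vu(x)^*\in G_N\qquad(1\leq l\leq m)
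\]
has an image of measure zero. Choose $g\in G_N$ outside these images, as close to
$1$ as we wish. Then $(L,gu(x))\notin Y_l$ for all $x$, $l$ and $L$. By Lemma
\ref{crit}, $gu(x)\in\Gamma$ for every $x\in\D^k$.
\end{proof}

\subsection{The homotopy groups of $\Aut E_{n+1}$}

\begin{prop}\label{dense}
Every continuous map $u\colon\D^k\to U(E)$ is a uniform limit of continuous maps
$\D^k\to\Gamma$.
\end{prop}

\begin{proof}
Put $A=C(\D^k,E)$ and $B=C(\D^k,\cO)$, and write $\pi\colon A\to B$ for the
quotient map. By Lemma \ref{unitary} and the contractibility of $\D^k$, the group
$U(B)$ is path connected. So the Cuntz families $(S_i)$ and $(\pi(u)S_i)$ in $B$
are joined by a path. Given $0<\epsilon<1/d$, Proposition \ref{aue} provides
$w\in U(B)$ with $\|\pi(u)S_iw-wS_i\|\leq\epsilon$. Multiplying by $S_i^*$ on the
right and summing, we get
\[
\Bigl\|\pi(u)\sum_iS_iwS_i^*-w\Bigr\|\leq d\epsilon .
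\]
Lift $w$ to $W\in U(A)$, and define an isometric bijection $\Phi$ of $U(A)$ by
\[
\Phi(v)=W^*v\Bigl(e+\sum_iT_iWT_i^*\Bigr).
\]
Since $\Phi(v)T_i=W^*vT_iW$, the endomorphisms $\rho_{\Phi(v)(x)}$ and
$\rho_{v(x)}$ differ by an inner automorphism for each $x$. Hence $v$ takes
values in $\Gamma$ if and only if $\Phi(v)$ does.

We have $\|\pi(\Phi(u))-1\|\leq d\epsilon$, so the logarithm of $\pi(\Phi(u))$ has
norm at most $2d\epsilon$. Lift it to a skew-adjoint $h\in A$ of the same norm.
The unitary $u'=\exp(-h)\Phi(u)$ lies in $1+C(\D^k,\K)$, and
$\|u'-\Phi(u)\|\leq2d\epsilon$. If $Q_N$ is the projection onto $H_{N+1}$, then
$Q_Nu'Q_N+1-Q_N$ converges uniformly to $u'$. For large $N$, the unitary part of
its polar decomposition is a continuous map $\D^k\to G_N$ within $\epsilon$ of
$u'$, and $2\dim H_N>k$. Lemma \ref{generic} now gives a continuous map
$v\colon\D^k\to\Gamma$ with $\|v-u'\|\leq2\epsilon$. Then $\Phi^{-1}(v)$ takes
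values in $\Gamma$, and $\|\Phi^{-1}(v)-u\|\leq(2d+2)\epsilon$.
\end{proof}

\begin{thm}\label{main}
Let $k\geq1$, and let $f\colon\D^k\to\End_0E$ be continuous with
$f(\partial\D^k)\subset\Aut E$. Then $f$ is homotopic, relative to $\partial\D^k$,
to a map into $\Aut E$.
\end{thm}

\begin{proof}
By Lemma \ref{bundle}, $f(x)=\rho_{u(x)}$ for a continuous map
$u\colon\D^k\to U(E)$, and $u(\partial\D^k)\subset\Gamma$. For $j\geq1$, put
\[
\Gamma_j=\{v\in U(E)\mid\operatorname{dist}(T_i,\rho_v(E))<1/j\text{ for all }i\}.
\]
These sets are open, because $v\mapsto\rho_v(a)$ is continuous for each $a\in E$.
They decrease, and their intersection is $\Gamma$ because $\rho_v(E)$ is a closed
$*$-subalgebra.

Let $\mathcal{X}$ be the complete metric space of continuous maps $\D^k\to U(E)$
that agree with $u$ on $\partial\D^k$. Let $\D_j\subset\D^k$ be the closed disc of
radius $1-1/j$, and set
\[
\mathcal{X}_j=\{v\in\mathcal{X}\mid v(\D_j)\subset\Gamma_j\}.
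\]
This set is open by the compactness of $\D_j$. To see that it is dense, take
$v\in\mathcal{X}$. By Proposition \ref{dense}, there is a skew-adjoint
$h\in C(\D^k,E)$ of arbitrarily small norm such that $\exp(h)v$ takes values in
$\Gamma$. If $\chi\colon\D^k\to[0,1]$ is continuous, equal to $1$ on $\D_j$ and
to $0$ on $\partial\D^k$, then $\exp(\chi h)v\in\mathcal{X}_j$.

By Baire's theorem, there is $v\in\bigcap_j\mathcal{X}_j$ with $\|v-u\|<1$. An
interior point $x$ lies in $\D_j$ for all large $j$, so $v(x)\in\Gamma$. On the
boundary, $v=u$ also takes values in $\Gamma$. The path
$t\mapsto\exp(t\log(vu^*))u$ joins $u$ to $v$ in $\mathcal{X}$, and its image in
$\End_0E$ is the required homotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
The space $\End_0E$ is path connected, so Theorem \ref{main} for $k=1$ shows that
$\Aut E$ is path connected. The same theorem shows that
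$\pi_k(\End_0E,\Aut E)$ is trivial for all $k\geq1$. Hence the inclusion is a weak
homotopy equivalence, and the homotopy groups are given by Theorem \ref{End}.
\end{proof}

\begin{rem}
The argument also reproves Dadarlat's theorem that $\Aut\cO\to\End\cO$ is a weak
homotopy equivalence \cite{D1,D2}. The unital endomorphisms $S_i\mapsto uS_i$ are
parametrized by $U(\cO)$, and they are injective as $\cO$ is simple. By
Proposition \ref{aue}, every disc of them is a uniform limit of discs of inner
automorphisms. The Baire argument in the proof of Theorem \ref{main} then applies
without change.
\end{rem}

\end{document}
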